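# Exact numerical methods for a many-body Wannier-Stark system at arbitrarily weak tilt

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm for the complete Floquet spectrum and the temporal evolution of the two-band many-body Wannier-Stark system. For Hilbert space dimension $d_s$, Stark force $F$ and error $\varepsilon$, it needs an expected $d_s^{\alpha}\,\mathrm{polylog}(1/F\varepsilon)$ arithmetic operations. Here $\alpha$ is any number above the matrix multiplication exponent $\omega<2.372$. This replaces the cost $d_s^3/F$ of the Floquet-Lanczos method by that of a single static diagonalization, up to an arbitrarily small power of $d_s$ and logarithmic factors. The result holds for every Hamiltonian with polynomial or trigonometric polynomial time dependence, with no assumption on gaps, degeneracies or level statistics. The method cuts the time-energy plane along diabatic curves obtained by eigenstate projection and treats the resulting windows recursively. All bounds are proved analytically.

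## 1. Introduction

### 1.1 The Wannier-Stark problem at weak tilt

A lattice subjected to a constant force is one of the oldest models of quantum transport [1]. For interacting bosons, a gauge transformation trades the force $F$ for a drive with the Bloch period $T_B=1/F$. The spectral problem then becomes a Floquet problem [2,3].

Parra-Murillo, Madroñero and Wimberger [4] treated the two-band version by Lanczos diagonalization of the Floquet matrix and by Runge-Kutta integration. At fixed force, they measured a CPU time $\sim d_s^{3.2\pm0.2}$ for the full spectrum. They identified weak tilts as the limitation of their scheme, because the number of Fourier components grows like $1/F$. Factorizing their banded matrix takes of order $d_s^3/F$ operations. Direct integration over one period also takes a number of steps proportional to $1/F$.

Later work has addressed parts of this difficulty. The Fourier cutoff has been put on a rigorous footing [5], but it remains linear in the period. Recent quantum algorithms for slow analytic drives are also essentially linear in it [6]. Adiabatic integrators take long steps and refine them at avoided crossings [7], with an error analysis for the adiabatic case. The closest approach in spirit is the solver of Hu and Bremer [8], which builds on Levin's method [9]. It achieves frequency-independent running times for small systems with distinct eigenvalues, but loses accuracy as the dimension grows. For a *static* Hamiltonian, diagonalization in nearly matrix multiplication time is known [10,11].

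### 1.2 Our approach

We show that the driven problem has the same complexity exponent as the static one, with only a polylogarithmic dependence on the period.

A chaotic spectrum can pass through of order $d_s^2$ avoided crossings per period. We therefore cannot afford one operation on the full matrix per crossing. Instead, we split each solution into pieces confined to energy windows. A window is described by a much smaller Schrödinger equation, and it communicates with its neighbors through finitely many flux coefficients.

The main difficulty is to place the window boundaries. They must follow bunches of nearly degenerate levels very accurately while other levels sweep through those bunches. We obtain them from the spectral measures of frozen eigenstates. A trace inequality for the commutator with the Hamiltonian shows that they work on most time intervals.

Several ingredients are borrowed. The recursion is modeled on random sampling and cuttings in computational geometry [12,13]. The representation by phases times polynomials follows Levin [9]. The factorization in Section 4.1 is the normalized coprime factorization of control theory [14], and the block matrix in Section 3.5 is Van Loan's [15].

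### 1.3 Structure of the paper

Section 2 introduces the model and states the theorem. Section 3 reduces one time step to smaller problems, given suitable windows. Section 4 constructs the windows. Section 5 completes the proof and applies it to quasienergies and long times. Section 6 concludes.

## 2. Bose-Hubbard model and the propagation problem

In the translationally invariant Fock basis, the Hamiltonian of [4] is a $d_s\times d_s$ matrix

$$H'(t)=\sum_{|m|\le m_0}H_m e^{-2\pi i mFt},\qquad H_{-m}=H_m^\dagger . \tag{1}$$

In [4], $m_0=2$. We put $E=\sum_m\|H_m\|$, which is $O(N^2)$ for $N$ bosons with bounded couplings and force. Our setting has the following characteristics.

**(i) The general problem.** Given Hermitian $n\times n$ matrices $A_0,\dots,A_p$ with $\sum_k\|A_k\|\le\Lambda$, we seek the propagator $U(1,0)$ of

$$\mathcal L\psi:=i\psi'-A(t)\psi=0,\qquad A(t)=\sum_{k=0}^pA_kt^k, \tag{2}$$

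to accuracy $\varepsilon$ in operator norm. We take $\Lambda\ge2$ and $\varepsilon\le1/2$, and write $\ell=p+\lceil\log_2(n\Lambda/\varepsilon)\rceil$. By unitarity, every differentiable $\tilde\psi$ satisfies

$$\|\tilde\psi(t)-U(t,0)\tilde\psi(0)\|\le\int_0^t\|\mathcal L\tilde\psi\|. \tag{3}$$

**(ii) Reduction to it.** Measure time in units of $T_B$ and replace (1) by its Taylor polynomial. By (3), a degree $p=O(m_0+\log(2+ET_B/\varepsilon))$ suffices, and we may take $\Lambda=2+ET_Be^{2\pi m_0}$.

**(iii) The cost model.** We count exact real arithmetic operations, square roots, comparisons and random choices. Fix $\alpha\in(\omega,3]$. It is known that $\omega<2.372$ [16], and $\omega\le9/4$ was announced in 2026 [17]. Products, QR factorizations and positive definite linear systems cost $O(n^\alpha)$ [18].

A Hermitian matrix of norm one can be diagonalized with backward error $\varepsilon$ in $n^\alpha\,\mathrm{polylog}(n/\varepsilon)$ operations [11]. After orthonormalizing the eigenvectors, this is an exact diagonalization of a nearby Hermitian matrix. We first argue as if diagonalization were exact, and account for the difference in Section 5.1.

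**(iv) Notation.** Constants $C$, and those in $O(\cdot)$, are absolute until Section 5. The mean over a circle is $\oint$. The sum of the moduli of the coefficients of a scalar polynomial $f$ is $|f|_1$. For analytic $X$ we write $X^*(z)=X(\bar z)^\dagger$, so that $A^*=A$.

The integer $q$ is a large constant multiple of $\ell$. It is chosen after all bounds written $e^{O(\ell)}$. A quantity is *negligible* if it is at most $2^{-q}q^{O(1)}e^{O(\ell)}$, and hence at most $2^{-q/2}$.

**Theorem.** *For every $\alpha>\omega$ there are a constant $c$ and a randomized algorithm that computes $U(1,0)$ to accuracy $\varepsilon$ with an expected number*

$$O\big(n^\alpha\,[\,p+\log(\Lambda/\varepsilon)\,]^c\big)$$

*of operations. The output always has the stated accuracy. Only the running time is random.*

## 3. Decomposition into energy windows: Generalities and performance

We consider one step from $t=0$ to $t=1/16$, for a rescaled $A$ whose coefficients are bounded by $e^{O(\ell)}$.

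### 3.1 Cuts, windows and chains

A *cut* is a real polynomial $\mu$ of degree $O(\ell)$ with $|\mu|_1\le e^{O(\ell)}$. We associate with it $M=A-\mu$ and $\Phi(z)=\int_0^z\mu$. For $w>0$, define a positive semidefinite matrix $\mathcal D$ by

$$y^\dagger\mathcal Dy=\min_f\oint_{|z|=1}\big(\|y-Mf\|^2+w^2\|f\|^2\big). \tag{4}$$

Here $f$ runs over vector polynomials of degree at most $q$. The minimizer is linear in $y$, say $f(z)=Y(z)y$, and follows from a linear system of size $n(q+1)$. Let $\mathfrak d(\mu,w)$ be the number of eigenvalues of $\mathcal D$ above $1/100$.

For two cuts $\mu,\mu_+$, put $\chi=\int_0^z(\mu_+-\mu)$ and $w=|\chi'|_1$. We distinguish two kinds of window.

- The pair is a *narrow window* if $w\le4q$. Its dimension is zero.
- It is a *wide window* if $w>4q$ and $|\chi'-\chi'(0)|_1\le|\chi'(0)|/2$. Its dimension is $\mathfrak d(\mu,w)$.

A *chain* is a sequence of cuts $\mu_0,\dots,\mu_{n_w}$ whose consecutive pairs are windows. We also require that on $|z|\le1$ the Hermitian part of $A-\mu_0$ is nonnegative and that of $A-\mu_{n_w}$ is nonpositive. If the windows have dimensions $\mathfrak d_a$, the *weight* of the chain is $\sum_a\mathfrak d_a^2$.

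**Proposition 1.** *Given a chain with $n_w\le e^{O(\ell)}$, one can compute $U(1/16,0)$ with negligible error using $(n_w\ell)^{O(1)}n^\alpha$ operations and one instance of problem (2) for each window with $\mathfrak d_a>0$. That instance has dimension $O(\ell^5\mathfrak d_a)$. Its degree and the logarithms of its norm and inverse accuracy are $O(\ell)$.*

The rest of this section proves the proposition.

### 3.2 Splitting a solution

Let $\psi$ be a normalized solution. It is an entire function. For a cut $\mu$, the function $\varphi=e^{i\Phi}\psi$ obeys $i\varphi'=M\varphi$ and has norm one on the real axis. Consider

$$\mathcal C(z)=\frac1{2\pi i}\int_{-2}^2\frac{\varphi(s)\,ds}{s-z}.$$

Put $\varphi_<=\mathcal C$ in the upper half-plane and $\varphi_>=-\mathcal C$ in the lower one. Both continue analytically to $|z|<2$, where $\varphi_<+\varphi_>=\varphi$.

Since $\|\varphi'\|\le e^{O(\ell)}$ on $[-2,2]$, the function $\varphi_<$ is bounded by $e^{O(\ell)}$ on the upper half of the unit disc. The same holds for $\varphi_>$ on the lower half. Integration by parts gives

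$$(i\partial-M)\varphi_<=G=-(i\partial-M)\varphi_>,$$

$$2\pi i\,G(z)=\int_{-2}^2\frac{M(s)-M(z)}{s-z}\varphi(s)\,ds-\Big[\frac{i\varphi(s)}{s-z}\Big]_{s=-2}^{s=2}. \tag{5}$$

Thus the flux $G$ through the cut is analytic and bounded by $e^{O(\ell)}$ on the whole unit disc.

Attach the index $a$ to all objects belonging to $\mu_a$. Telescoping yields

$$\psi=e^{-i\Phi_0}\varphi_{<,0}+\sum_{a=1}^{n_w}\psi_a+e^{-i\Phi_{n_w}}\varphi_{>,n_w},\qquad \psi_a=e^{-i\Phi_a}\varphi_{<,a}-e^{-i\Phi_{a-1}}\varphi_{<,a-1}. \tag{6}$$

The two outer amplitudes are bounded by $e^{O(\ell)}$ on the whole unit disc. Indeed, $\partial_y\varphi_0(t-iy)=-M_0\varphi_0$, so the sign condition gives $\|\varphi_0\|\le1$ on the lower half-disc. Now use $\varphi_{<,0}=\varphi_0-\varphi_{>,0}$ there. The upper end is symmetric. We call these two amplitudes $h_0^+$ and $h^-_{n_w+1}$.

For the $a$-th window, put $\phi=e^{i\Phi_{a-1}}\psi_a$. Then

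$$\phi=e^{-i\chi}\varphi_{<,a}-\varphi_{<,a-1}=\varphi_{>,a-1}-e^{-i\chi}\varphi_{>,a}.$$

Use the first expression above the real axis and the second below it. Since $|\mathrm{Im}\,\chi|\le w|\mathrm{Im}\,z|$, we obtain on $|z|\le1$

$$\|\phi(z)\|\le e^{O(\ell)}e^{w|\mathrm{Im}\,z|},\qquad (i\partial-M_{a-1})\phi=e^{-i\chi}G_a-G_{a-1}. \tag{7}$$

### 3.3 Compressing a window

We now construct an isometry $V_a$ with $O(q^3\mathfrak d_a)$ columns, independent of $\psi$, such that

$$\psi_a=V_a\hat\xi_a+e^{-i\Phi_{a-1}}h_a^-+e^{-i\Phi_a}h_a^++e_a. \tag{8}$$

The $h_a^\pm$ will be analytic and bounded by $e^{q+O(\ell)}$ on $|z|\le1/4$. On $[0,1/16]$, the function $\hat\xi_a$ will be bounded by $e^{O(\ell)}$, and both $e_a$ and $e_a'$ will be negligible.

For a narrow window, take $h_a^-=\phi$ and omit the other terms. The bound follows from (7).

For a wide window, write $M=M_{a-1}$. Let $Q$ project onto the eigenvalues of $\mathcal D$ that are at most $1/100$, and set

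$$D_1=QY^*,\qquad D_0=Q-D_1M .$$

An analytic function satisfies $\|f(z)\|^2\le\frac43\oint_{|z|=1}\|f\|^2$ for $|z|\le1/2$. Hence (4) gives $\|D_0\|\le1/8$ and $w\|D_1\|\le1/8$ on that disc. With $\mathcal T=D_0+iD_1\partial$, Eq. (7) gives the identity

$$\phi=\mathcal T\phi+(1-Q)\phi+D_1G_{a-1}-e^{-i\chi}D_1G_a. \tag{9}$$

Use the norms $\sup_{|z|\le\rho}e^{-w|\mathrm{Im}\,z|}\|f(z)\|$. By Cauchy's estimate, $\partial$ has norm at most $ew$ when $\rho$ is reduced by $1/w$. So $\mathcal T$ has norm at most $(1+e)/8<1/2$. Since $q/w<1/4$, we can iterate (9) $q$ times, starting at $\rho=1/2$ and staying above $\rho=1/4$. The resulting terms are as follows.

*Remainder.* We take $e_a=e^{-i\Phi_{a-1}}\mathcal T^q\phi$. It is negligible on the real interval. So is its derivative, by one more Cauchy estimate.

*Flux terms.* These give

$$h_a^-=\sum_{l<q}\mathcal T^lD_1G_{a-1},\qquad h_a^+=-\sum_{l<q}(\mathcal T+\chi'D_1)^lD_1G_a .$$

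In the unweighted supremum norms, both operators have norm at most $3/8$. Hence $h_a^\pm$ are bounded by $e^{O(\ell)}$.

*Low-rank term.* Write $1-Q=uu^\dagger$, where $u$ has $\mathfrak d_a$ columns. The matrices $D_0,D_1$ are polynomials of degree $O(q)$. Therefore

$$\sum_{l<q}\mathcal T^l(1-Q)\phi=\sum_{b<q}C_b(z)\,u\,\partial^b(u^\dagger\phi),$$

with computable matrix polynomials $C_b$ of degree $O(q^2)$. Let $V_a$ be an isometry whose range contains the columns of all coefficients of all $C_bu$. A QR factorization supplies one with $O(q^3\mathfrak d_a)$ columns. This proves (8).

### 3.4 Matching the windows

We collect in a vector $\mathbf x$ the following unknowns: initial values $\xi_a(0)$, and the coefficients of vector polynomials $\pi_a$ and $\gamma_a^\pm$ of degree at most $3q$. The $\pi_a$ are indexed by cuts and the $\gamma_a^\pm$ by windows. We put $\gamma_0^+=\gamma^-_{n_w+1}=0$ and define

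$$S_a=e^{-i\Phi_{a-1}}\gamma_a^-+e^{-i\Phi_a}\gamma_a^+,\qquad i\xi_a'=V_a^\dagger AV_a\,\xi_a+V_a^\dagger S_a. \tag{10}$$

The trial function is $\tilde\psi=\sum_aV_a\xi_a+\sum_ae^{-i\Phi_a}\pi_a$. Its quality is measured by

$$\mathcal F(\mathbf x)=\|\tilde\psi(0)-\psi(0)\|^2+\sum_{a=1}^{n_w}\|\mathcal LV_a\xi_a-S_a\|_2^2+\sum_{a=0}^{n_w}\|(i\partial-M_a)\pi_a+\gamma_a^++\gamma_{a+1}^-\|_2^2, \tag{11}$$

where $\|\cdot\|_2$ is the norm of $L^2[0,1/16]$. Multiply the functions in the last sum by $e^{-i\Phi_a}$ and add those in the first sum. The result is $\mathcal L\tilde\psi$. By (3), the error of $\tilde\psi(1/16)$ is therefore at most $\sqrt{(2n_w+2)\mathcal F}$.

There is a choice $\mathbf x_*$ with $\|\mathbf x_*\|\le e^{O(q)}$ for which $\sqrt{\mathcal F}$ is negligible. Take $\xi_a(0)=\hat\xi_a(0)$, and take the Taylor polynomials of

$$\pi_a=h_a^++h_{a+1}^-,\qquad \gamma_a^+=G_a-(i\partial-M_a)h_a^+,\qquad \gamma_{a+1}^-=-G_a-(i\partial-M_a)h_{a+1}^- .$$

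At the two ends, (5) shows that these formulas agree with $\gamma_0^+=\gamma_{n_w+1}^-=0$. All these functions are bounded by $e^{q+O(\ell)}$ on $|z|\le1/8$. Their truncation errors on $[0,1/16]$, with derivatives, are thus at most $2^{-3q}q^{O(1)}e^{q+O(\ell)}$, which is negligible.

Before truncation, the last sum in (11) vanishes. By (7) and (8), $\mathcal LV_a\hat\xi_a-S_a$ is negligible. Applying (3) to the Hermitian matrix $V_a^\dagger AV_a$ then shows that $\xi_a-\hat\xi_a$ is negligible, and by (10) so is its derivative. The first term of (11) is negligible by (6) and (8).

Choose $\tau=e^{-O(q)}$ with $\tau\|\mathbf x_*\|^2\le4^{-q}$ for all normalized $\psi$. Suppose the matrix of the two sums in (11) is known to accuracy $\tau/2$. Minimize the resulting approximation of $\mathcal F+\tau\|\mathbf x\|^2$. The minimizer satisfies

$$\mathcal F(\mathbf x)+\tfrac12\tau\|\mathbf x\|^2\le\mathcal F(\mathbf x_*)+\tfrac32\tau\|\mathbf x_*\|^2 .$$

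Hence $\sqrt{\mathcal F(\mathbf x)}$ and $\sqrt\tau\,\|\mathbf x\|$ are negligible, and it suffices to know the map $\mathbf x\mapsto\tilde\psi(1/16)$ to accuracy $\tau$.

The minimizer depends linearly on $\psi(0)$. One linear system of size $O(n_wqn)$ therefore gives the whole propagator.

### 3.5 The smaller Schrödinger equations

It remains to evaluate the first sum in (11) and the values $\xi_a(1/16)$ to accuracy $e^{-O(q)}$. The last sum involves only polynomials.

Drop the index $a$. Let $W$ be an isometry whose range contains those of $V,A_0V,\dots,A_pV$, with $O(q^4\mathfrak d)$ columns. Then

$$\|\mathcal LV\xi-S\|_2^2=\|(1-VV^\dagger)(AV\xi+WW^\dagger S)\|_2^2+\|(1-WW^\dagger)S\|_2^2. \tag{12}$$

The second term requires only the scalar integrals $\int_0^{1/16}t^be^{i\chi}dt$ with $b\le6q$. If $w=O(q)$, then $O(q)$ terms of the Taylor series of $e^{i\chi}$ suffice. Otherwise the window is wide, and $|\chi'|\ge w/3$ on the unit disc. In that case we integrate by parts $l=O(q)$ times. On discs shrinking by $1/(2l)$ each time, Cauchy's estimate gains a factor $6l/w\le1/2$ per step once $w\ge12l$.

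If $\mathfrak d=0$, the first term is absent. Otherwise let $\zeta$ consist of $\xi$ and the coefficient vectors of $W^\dagger\gamma^-$ and $W^\dagger\gamma^+$, each multiplied by its phase in (10). This vector has dimension $O(q^5\mathfrak d)$ and obeys $i\zeta'=\mathcal B\zeta$. The polynomial $\mathcal B$ is block triangular with two Hermitian diagonal blocks.

The first term of (12) has the form $\int\zeta^\dagger\mathcal R\zeta$, with a Hermitian polynomial $\mathcal R$. If $Z$ is the propagator of $\mathcal B$, we need $Z$ and $\mathcal G=\int Z^\dagger\mathcal RZ$. Following [15], consider

$$\mathcal K=\begin{pmatrix}\mathcal B^*&\mathcal R\\0&\mathcal B\end{pmatrix}.$$

By variation of constants, its propagator has $Z$ as its lower right block and $-i(Z^\dagger)^{-1}\mathcal G$ as its upper right block.

After reordering, $\mathcal K$ is upper triangular with four Hermitian diagonal blocks. Its Dyson series in the off-diagonal part terminates, so its propagators are bounded by $e^{O(\ell)}$.

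Put $\Sigma=\mathrm{diag}(\sigma^3,\sigma^2,\sigma,1)$. Complete the upper triangle of $\Sigma\mathcal K\Sigma^{-1}$ to a Hermitian polynomial $\mathcal H$. Then $\Sigma^{-1}\mathcal H\Sigma-\mathcal K$ has norm at most $\sigma^2e^{O(\ell)}$. For small $\sigma$, Gronwall's inequality gives the same bound for the difference of the propagators. It thus suffices to take $\sigma=e^{-O(q)}$ and to compute the propagator of $\mathcal H$ to accuracy $\sigma^5$. This is the instance of (2) in Proposition 1. ∎

## 4. Locating the cuts by eigenstate projection

We now construct chains of small weight. Let $k$ be a sufficiently large constant multiple of $\ell$, and put $R=8k$. Assume $\|A(z)\|\le\Lambda'=e^{O(\ell)}$ for $|z|\le R$, with $\Lambda'\ge1$. Let $\lambda_1\le\dots\le\lambda_n$ and $v_1,\dots,v_n$ be the eigenvalues and eigenvectors of $A(0)$.

For real $t$, expand $v_j$ in the eigenbasis of $A(t)$ and take a median of the resulting energy distribution. Interpolate these medians at the $k+1$ Chebyshev points of $[-R/4,R/4]$. We call the interpolant $\tilde\lambda_j$ the *diabatic curve* of level $j$. All $n$ curves follow from $k+2$ diagonalizations and $k+1$ matrix products.

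We use two standard facts [19]. The Lebesgue constant of these points is $O(\log k)$. A polynomial of degree $k$ bounded by one on $[-R/4,R/4]$ is bounded by $e^{8k/R}=e$ on $|z|\le2$.

In particular, there is $s_{\max}=e^{O(\ell)}$ with $s_{\max}\ge2\Lambda'$ and $s_{\max}\ge\|A\|+|\tilde\lambda_j|$ on $|z|\le2$ for all $j$. We choose it as a power of $1+c_0$, where $c_0=10^{-4}$. The *offsets* are $0$ and the numbers $\pm(1+c_0)^l$, $l\ge0$, up to $\pm s_{\max}$. The *scales* are $\eta=1,2,4,\dots$ up to $2s_{\max}$. There are $O(\ell)$ of each.

### 4.1 Counting strongly coupled pairs

The quantities in this subsection serve only the analysis and are never computed. Put $E_{ij}=v_iv_j^\dagger$ and $\Delta_{ij}=\lambda_i-\lambda_j$. With the Frobenius norm, define

$$\kappa_{ij}(\eta)=\min_X\oint_{|z|=R}\frac{\eta^2\|X-E_{ij}\|_F^2+\|[A,X]-\Delta_{ij}E_{ij}\|_F^2}{\eta^2+\Delta_{ij}^2}, \tag{13}$$

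where $X$ is analytic on the closed disc. The choice $X=0$ gives $\kappa_{ij}\le1$, and the map $X\mapsto X^*$ gives $\kappa_{ij}=\kappa_{ji}$. On $|z|\le R/2$, the integrand of a minimizer is at most $\frac43\kappa_{ij}$.

Let $\mathcal A(z)$ be the map $X\mapsto[A(z),X]$, and put

$$u_\eta(z)=\log\det\big(\eta^2+\mathcal A(z)^\dagger\mathcal A(z)\big).$$

**Lemma 1.** *The minimum in (13) is attained, and*

$$\sum_{i,j}\kappa_{ij}(\eta)\le J_\eta:=\oint_{|z|=R}u_\eta-u_\eta(0).$$

*Proof.* Put $\Gamma(z)X=(\eta X,\mathcal A(z)X)$. On the circle, $\Gamma^\dagger\Gamma$ is a positive definite trigonometric polynomial. By the matrix Fejér-Riesz theorem [20], it equals $\mathcal O^\dagger\mathcal O$ for a matrix polynomial $\mathcal O$ that is invertible on the closed disc. Thus $\Theta=\Gamma\mathcal O^{-1}$ is analytic, and it is isometric on the circle.

The vectors $e_{ij}=\Gamma(0)E_{ij}/(\eta^2+\Delta_{ij}^2)^{1/2}$ form an orthonormal basis of the range of $\Theta(0)$. The number $\kappa_{ij}$ is the squared distance from the constant function $e_{ij}$ to the functions $\Theta f$ with $f$ analytic. The nearest such function is $\Theta(z)\Theta(0)^\dagger e_{ij}$. Hence $\kappa_{ij}=1-\|\Theta(0)^\dagger e_{ij}\|^2$.

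Summing and using $1-x\le-\log x$, we find

$$\sum_{i,j}\kappa_{ij}=\mathrm{tr}\big(1-\Theta(0)^\dagger\Theta(0)\big)\le\log|\det\mathcal O(0)|^2-u_\eta(0).$$

The function $\log|\det\mathcal O|^2$ is harmonic and equals $u_\eta$ on the circle. ∎

Fix a small absolute constant $\delta_1$, and put $\delta=\delta_1/(Ck)$ with $C$ sufficiently large. Call $i$ and $j$ *good partners* if $\sum_\eta\kappa_{ij}(\eta)\le\delta^2$, and *bad partners* otherwise. The case $i=j$ is allowed. Define

$$b_j=\delta^{-2}\sum_{i,\eta}\kappa_{ij}(\eta),\qquad B=\sum_jb_j\le\delta^{-2}\sum_\eta J_\eta. \tag{14}$$

Level $j$ has at most $b_j$ bad partners. If it has a good partner, let $\rho_j$ be the larger of $1$ and the least value of $|\Delta_{ij}|$ over its good partners $i$.

### 4.2 Accuracy of the diabatic curves

**Lemma 2.** *If $j$ has a good partner, there is an analytic vector $x_j$ on $|z|\le2$ with*

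$$v_j^\dagger x_j=1,\qquad\|x_j-v_j\|\le\delta_1,\qquad\|(A-\tilde\lambda_j)x_j\|\le\delta_1\rho_j .$$

*If $i$ and $j$ are good partners, then*

$$|\tilde\lambda_i-\tilde\lambda_j-\Delta_{ij}|_1\le C\delta_1\max(1,|\Delta_{ij}|).$$

*Proof.* For good partners $i,j$, take the scale $\eta$ between $\max(1,|\Delta_{ij}|)$ and twice that number. On $|z|\le R/2$, the minimizer in (13) satisfies

$$\|X-E_{ij}\|\le2\delta,\qquad\|[A,X]-\Delta_{ij}X\|\le4\delta\eta. \tag{15}$$

First let $i$ be the nearest good partner, so that $\eta\le2\rho_j$. In the commutator of $A$ with $X^*X$, the two terms containing $\Delta_{ij}$ cancel. Therefore

$$\|X^*X-E_{jj}\|\le C\delta,\qquad\|[A,X^*X]\|\le C\delta\rho_j .$$

Let $P(z)$ be the Riesz projector of $X^*X$ for the circle of radius $1/2$ around $1$. It is analytic, has rank one, and is Hermitian for real $z$. Its contour integral shows that it satisfies the same two bounds.

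Put $\nu=\mathrm{tr}(AP)$ and $x_j=Pv_j/(v_j^\dagger Pv_j)$. Since $(A-\nu)P=[A,P]P$, we get

$$\|x_j-v_j\|\le C\delta,\qquad\|(A-\nu)x_j\|\le C\delta\rho_j .$$

For real $t$, the number $\nu(t)$ is real. By Chebyshev's inequality, at least $3/4$ of the energy distribution of $v_j$ lies within $C'\delta\rho_j$ of $\nu(t)$. Every median lies there too.

The function $\nu$ is bounded by $C\Lambda'$ on $|z|\le R/2$. On $|z|\le R/4$ it therefore differs from its Taylor polynomial of degree $k$ by at most $C\Lambda'2^{-k}\le\delta$. The two interpolation facts now give $|\tilde\lambda_j-\nu|\le Ck\delta\rho_j$ on $|z|\le2$. This proves the first claim.

For any good pair, (15) and the first claim give on $|z|\le2$

$$O(\delta\eta)=x_i^*\big([A,X]-\Delta_{ij}X\big)x_j=(\tilde\lambda_i-\tilde\lambda_j-\Delta_{ij})\,x_i^*Xx_j+O(\delta_1\eta).$$

Here $|x_i^*Xx_j|\ge1/2$. Finally, $|f|_1\le2\sup_{|z|\le2}|f|$ for every polynomial $f$. ∎

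### 4.3 The dimension of a window

**Lemma 3.** *Let $j$ have a good partner, let $|s|\le s_{\max}$, and put $g=\max(\rho_j,|s|)/4$. If $w\le g/40$, then*

$$\mathfrak d(\tilde\lambda_j+s,w)\le\#\{i:|\Delta_{ij}-s|<g\}+b_j .$$

*Proof.* Take the scale $\eta\in[4g,8g)$. Consider an index $i$ with $|\Delta_{ij}-s|\ge g$. Then $(\eta^2+\Delta_{ij}^2)^{1/2}\le10|\Delta_{ij}-s|$.

Write the minimizer in (13) as $X=E_{ij}+X_1$, with $[A,X]=\Delta_{ij}E_{ij}+X_2$. On $|z|\le2$, both $\eta\|X_1\|$ and $\|X_2\|$ are at most $C\sqrt{\kappa_{ij}}\,|\Delta_{ij}-s|$.

Put $M=A-\tilde\lambda_j-s$ and $r_j=(A-\tilde\lambda_j)x_j$. Then

$$MXx_j=(\Delta_{ij}-s+v_j^\dagger r_j)\,v_i+X_2x_j+X_1(r_j-sx_j),$$

and $\|r_j-sx_j\|\le3\eta$. Hence $f_i=Xx_j/(\Delta_{ij}-s)$ satisfies

$$Mf_i=(1+\vartheta_i)v_i+O(\sqrt{\kappa_{ij}}),\qquad gf_i=\frac{g}{\Delta_{ij}-s}\,v_i+O(\sqrt{\kappa_{ij}}),$$

with scalars $|\vartheta_i|\le4\delta_1$.

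Stack the two error vectors as the $i$-th column of a matrix $\mathcal E(z)$. The matrix $\oint_{|z|=1}\mathcal E^\dagger\mathcal E$ has trace at most $C\delta^2b_j$. So at most $b_j$ of its eigenvalues exceed $C\delta^2$.

Let $y=\sum y_iv_i$ involve only the indices under consideration, with $(y_i)$ orthogonal to the corresponding eigenvectors. For $f=\sum y_if_i$, the integral in (4) is at most

$$2\big(16\delta_1^2+40^{-2}+C\delta^2\big)\|y\|^2 .$$

Since $f$ is bounded by $C\sqrt n\,\|y\|$ on $|z|\le2$, truncating it at degree $q$ has a negligible effect. Thus $y^\dagger\mathcal Dy\le\|y\|^2/200$ on a subspace of the stated codimension. The min-max principle finishes the proof. ∎

### 4.4 Selecting a chain

Let $0<\theta<1$ and $r=\lceil C_1\ell/\theta\rceil$, with $C_1$ a large constant. If $n\ge r$, divide the levels into $r$ consecutive blocks of size $m$ or $m+1$, where $m=\lfloor n/r\rfloor$. Select one level from each block, uniformly and independently. If $n<r$, select all levels.

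The candidate cuts are the curves $\tilde\lambda_j+s$, with $j$ selected and $s$ an offset. There are $O(\ell\min(r,n))$ of them. Compute the dimensions of all windows between candidates. A shortest-path computation then gives the least weight $\mathcal W$ of a chain from some $\tilde\lambda_j-s_{\max}$ to some $\tilde\lambda_{j'}+s_{\max}$. We put $\mathcal W=\infty$ if there is none. All this costs $(r\ell)^{O(1)}n^\alpha$ operations.

**Proposition 2.** *If $n\ge r$, then*

$$\Pr(\mathcal W>\theta n^2)\le\frac{C\ell B}{\theta n^2}.$$

*If $n<r$ and $B<1/2$, then $\mathcal W=0$.*

*Proof.* Consider an increasing sequence of selected levels, called anchors. Suppose each has a good partner and consecutive anchors are good partners. We first build a chain from them.

Let $j<j'$ be consecutive anchors and put $\Delta=\lambda_{j'}-\lambda_j$. If $\Delta<3$, the pair $(\tilde\lambda_j,\tilde\lambda_{j'})$ is a narrow window by Lemma 2. Otherwise, let $s_*$ be the largest offset not exceeding $(\frac12-c_0)\Delta$. Pass through consecutive offsets from $\tilde\lambda_j$ to $\tilde\lambda_j+s_*$. Then jump to $\tilde\lambda_{j'}-s_*$, and continue through consecutive offsets to $\tilde\lambda_{j'}$. Beyond the first and last anchors, continue outward to $\mp s_{\max}$.

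A step between offsets of one anchor has constant $\chi'$, so it is a window. If it is wide and starts at offset $s$, then $|s|>1$ and $w\le2c_0|s|\le g/40$.

For the jump, $2c_0\Delta\le\Delta-2s_*\le3c_0\Delta$. By Lemma 2, $\chi'$ differs from this constant by at most $c_0\Delta/2$ in $|\cdot|_1$, provided $\delta_1$ is small. So the jump is a window, with $w\le4c_0\Delta\le g/40$.

Lemma 3 therefore applies to every wide window. Consider one starting at $\tilde\lambda_j+s$ with $1<s\le\Delta/2$. Since $\rho_j\le\Delta$, all levels counted in Lemma 3 lie below $\lambda_{j'}$. A counted level can lie at or below $\lambda_j$ only if $\rho_j>4s$. It is then closer to $\lambda_j$ than $\rho_j$, and so it is a bad partner of $j$. Negative offsets are symmetric.

Thus each of the $O(\ell)$ windows between $j$ and $j'$ has dimension at most

$$j'-j-1+2\max(b_j,b_{j'}). \tag{16}$$

The same bound holds at the two ends, with virtual anchors $0$ and $n+1$ having $b=0$.

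If $n<r$ and $B<1/2$, all pairs are good. Take every level as an anchor. Then (16) is below one, so $\mathcal W=0$.

Now let $n\ge r$, and let $j_a$ be the level selected in block $a$. Define

$$\beta_a=\frac{b_{j_a}}m+\#\{a'\ne a:\ j_a,j_{a'}\text{ are bad partners}\}.$$

There are at most $B$ bad ordered pairs, so $\mathbb E\sum_a\beta_a\le2B/m^2$.

Add virtual blocks $0$ and $r+1$, which have $\beta=0$ and are good partners of all blocks. Start at $a_0=0$. Let $a_{l+1}$ be the first $a>a_l$ that is a good partner of $a_l$ and satisfies $\beta_a\le(a-a_l)/8$. Put $g_l=a_{l+1}-a_l$ and $g_{-1}=0$.

Among the blocks skipped in step $l$, at most $\beta_{a_l}\le g_{l-1}/8$ are bad partners of $a_l$. Suppose $k_l$ others are skipped. Each has $\beta_a>(a-a_l)/8$, so their $\beta_a$ sum to at least $k_l^2/16$. We have

$$g_l\le1+g_{l-1}/8+k_l .$$

The triangle inequality in the Euclidean norm then gives

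$$\sum_lg_l^2\le C\Big(r+\sum_a\beta_a\Big). \tag{17}$$

Suppose $\sum_a\beta_a\le\theta r^2/(C_1\ell)$. Then (17) excludes $g_0=r+1$, so there is at least one anchor. Each anchor $j_{a_l}$ has $b_{j_{a_l}}\le mg_{l-1}/8<n$, and hence has a good partner. By (16) and (17),

$$\mathcal W\le C\ell m^2\sum_lg_l^2\le\theta n^2$$

for large $C_1$. Markov's inequality and $mr\ge n/2$ bound the probability that the supposition fails. ∎

## 5. Temporal evolution: algorithm and results

### 5.1 The recursion and proof of the Theorem

Divide $[0,1]$ into $O(\ell)$ equal dyadic intervals of length at most $1/(16R)$. Treat each interval $I=[t_I,t_I+|I|]$ as follows.

1. If $|I|\le1/(2^{p+2}\Lambda)$, sum $O(\ell)$ terms of the Taylor series of the propagator.
2. Otherwise put $h=16|I|$ and $A_I(z)=hA(t_I+hz)$. This is bounded by $\Lambda'=2^p\Lambda$ on $|z|\le R$. Compute $\mathcal W$ for $A_I$, with fresh random choices.
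3. Accept $I$ if $n\ge r$ and $\mathcal W\le\theta n^2$, or if $n<r$ and $\mathcal W=0$. Then apply Proposition 1, solving the smaller instances recursively.
4. If $I$ is rejected, bisect it and treat both halves.

Finally, multiply the propagators of all intervals. Every interval has $|I|\ge e^{-O(\ell)}$, so each local error can be made at most $\varepsilon|I|/4$. Proposition 1 holds for every chain, and so the result is accurate for every outcome of the random choices.

**Summing over intervals.** Let $B(I)$ be the quantity (14) for $A_I$. We claim that, summed over all dyadic intervals that can reach step 2,

$$\sum_IB(I)=O(\ell^7n^2). \tag{18}$$

Fix $h$ and $\eta$. The functions $u_\eta$ of the different intervals are translates of one function, with centers spaced by $1/16$. By the Cauchy-Binet formula, this function is the logarithm of a sum of squared moduli of polynomials of degree at most $pn^2$. It is therefore subharmonic, and its Riesz measure $\nabla^2u_\eta/2\pi$ has total mass at most $2pn^2$.

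Since $\eta\ge1$, changing $\mathcal A$ by a matrix of norm $x$ changes $u_\eta$ by at most $n^2x$. So for some $R_0=e^{-O(\ell)}$, the mean of $u_\eta$ over the circle of radius $R_0$ exceeds its central value by at most $|I|$.

By Jensen's formula, the mean increases between the radii $R_0$ and $R$ by at most $\log(R/R_0)$ times the mass of the disc of radius $R$. Each point lies in $O(R)$ such discs. Hence

$$\sum_{|I|=h/16}J_\eta(I)=O(\ell^3n^2).$$

There are $O(\ell)$ lengths and $O(\ell)$ scales, and $\delta^{-2}=O(\ell^2)$. This proves (18).

By Proposition 2, the expected number of intervals treated is thus $O(\ell^8/\theta)$ if $n\ge r$. If $n<r$, it is $O(\ell^7r^2)$, and there are no recursive calls.

**Operation count.** Let $n_0$ and $\ell_0$ be the parameters of the original instance. In all calls use the same

$$\theta=K^{-c_1},\qquad K=\ell_0\,2^{\lceil\sqrt{\log_2n_0}\,\rceil}.$$

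The constant $c_1$ will be large in terms of $\alpha$. A recursive call has dimension at most $C\ell^5\sqrt\theta\,n$. As long as this is at most $n$, its parameter $\ell$ is at most an absolute constant times that of its parent.

Down to depth $1+\sqrt{\log_2n_0}$, induction therefore gives $\ell\le K^{c_2}$ with an absolute constant $c_2$. For large $c_1$, it also gives a reduction of the dimension by a factor $K$ at each level. So the recursion ends within that depth.

The dimensions $n'$ of the calls from one accepted interval satisfy $\sum n'^2\le C\ell^{10}\theta n^2$. Since $\alpha>2$, summing over all intervals yields

$$\mathbb E\sum n'^\alpha\le\frac{C\ell^8}{\theta}\,\big(C\ell^{10}\theta n^2\big)^{\alpha/2}\le\frac{n^\alpha}2 \tag{19}$$

for large $c_1$. The expected work within a call of dimension $n$ is $K^{O(1)}n^\alpha$. By (19), the expected total over all depths is $K^{O(1)}n_0^\alpha$. The factors in $K$ that depend on $n_0$ are $n_0^{o(1)}$. They are absorbed by running the argument with a slightly smaller $\alpha>\omega$.

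**Inexact diagonalization.** Let each diagonalization be exact for a matrix within $\varepsilon_1=e^{-O(\ell)}$ of the intended one, with a sufficiently large constant in the exponent. Diagonalization is used in three places.

- For $A_I(0)$, we add the perturbation to $A_I$ as a constant term. This changes the propagator by at most $\varepsilon_1$ and each $J_\eta$ by at most $4n^2\varepsilon_1$. The error bound and (18) survive.
- At the interpolation points, it changes the residual of $x_j$ in the proof of Lemma 2 by at most $2\varepsilon_1\le\delta$.
- For $\mathcal D$, a perturbation of at most $10^{-3}$ preserves the bounds $1/8$ in Section 3.3. It also preserves Lemma 3, whose proof gave $1/200$ where $1/100$ was needed.

This completes the proof of the Theorem. ∎

### 5.2 Quasienergies and long times

**Corollary.** *Fix $m_0$ and $\alpha>\omega$. For the Hamiltonian (1) and any $t\ge0$, an expected number*

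$$O\Big(d_s^\alpha\log^c\frac{2+(1+E)(t+1/F)+Ft}{\varepsilon}\Big)$$

*of operations suffices to compute both of the following:*

*(a) quasienergies $\epsilon_j$ and orthonormal vectors $|j\rangle$, $j=1,\dots,d_s$, with*

$$\Big\|U(T_B,0)-\sum_je^{-i\epsilon_jT_B}|j\rangle\langle j|\Big\|\le\varepsilon;$$

*(b) the propagator $U(t,0)$ to accuracy $\varepsilon$.*

*Proof.* By Section 2 (ii) and the Theorem, we can compute $U=U(T_B,0)$ to accuracy $\varepsilon/(Cd_s^2)$. The eigenvalues of its Hermitian part locate a point $z_0$ on the unit circle at distance at least $1/(Cd_s)$ from the spectrum. The Cayley transform $i(z_0+U)(z_0-U)^{-1}$ is Hermitian, has norm $O(d_s)$, and is now known to accuracy $O(\varepsilon)$. Diagonalize the Hermitian part of its approximation and invert the transform. The inverse transform is Lipschitz in operator norm by the resolvent identity. Adjusting constants gives (a).

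For (b), put $l=\lfloor Ft\rfloor$ and write $U(t,0)=U(t-lT_B,0)\,U^l$. Compute both propagators to accuracy $\varepsilon/(C(l+1))$ and use repeated squaring. ∎

The spectra of two unitary matrices can be matched within their operator norm distance [21]. So (a) gives all quasienergies, with multiplicities, to accuracy $O(\varepsilon F)$ modulo $2\pi F$.

For the general problem (2), the exponent cannot be lowered without an advance in approximate matrix multiplication. For contractions $X$ and $Y$, take the constant Hamiltonian

$$A=\sigma\begin{pmatrix}0&X&0\\X^\dagger&0&Y\\0&Y^\dagger&0\end{pmatrix}.$$

The upper right block of $e^{-iA}$ is $-\sigma^2XY/2+O(\sigma^4)$. A propagator with accuracy $\sigma^4$ therefore yields $XY$ with accuracy $O(\sigma^2)$.

## 6. Conclusions

The complete Floquet eigensystem of the many-body Wannier-Stark model can be computed in nearly matrix multiplication time, with a polylogarithmic dependence on the inverse force, the evolution time and the inverse error. This improves the Floquet-Lanczos scheme of [4] in the dimension and, exponentially, in $1/F$. Only the form (1) was used. The result therefore covers high-order resonances, chaotic and degenerate spectra, and any number of bands.

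The statement is an asymptotic operation count in exact arithmetic. We have not implemented the algorithm or carried out a rounding error analysis, and the exponent $c$ given by the proof is large. For a single state, moderate forces and short times, sparse Runge-Kutta integration remains cheaper. The dimension $d_s$ still grows exponentially with the system size at fixed filling. Whether the sparsity of the Bose-Hubbard matrices allows a cost near $d_s^2$ at arbitrarily weak tilt remains open.
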